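\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Private Broadcasting Capacity Region
for Independent Parallel Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khisti and Liu determined the capacity region for sending two mutually
confidential messages over parallel degraded channels, one to a group of
receivers and the other to a single receiver. Their proof superposes two
specialized secrecy codes. We show that neither code is needed. The region
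follows from the standard inner bound for confidential broadcasting once
Slepian--Wolf bin indices are used as auxiliary variables. The proof is
self-contained, rests on one random binning estimate, and also gives strong
secrecy. We then recover the Gaussian region without Lagrange multipliers or an
entropy power inequality, and the fading region without quantizing the channel
gains.
\end{abstract}

\section{Introduction}

Parallel channels are a basic model for secret communication over fading links,
since a receiver that is at a disadvantage on one sub-channel may have the
advantage on another. Khisti and Liu~\cite{KL} considered a transmitter that
sends one message to a group of $K$ receivers and a second message to one further
receiver, each side being an eavesdropper for the other. They called this
\emph{private broadcasting}, and found its capacity region when every sub-channel
is degraded, in an order that may vary between sub-channels. Earlier, Liu,
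Mari\'c, Spasojevi\'c and Yates~\cite{LMSY} had given an inner bound for
arbitrary channels with one receiver on each side, and Kobayashi, Liang, Shamai
and Debbah~\cite{KLSD} had stated its extension to groups.

Evaluated directly, this general bound charges a penalty for every sub-channel on
which the eavesdropper is the stronger party. The capacity formula counts such a
sub-channel as zero. At the two corner points the penalty was removed by two
different constructions, the secure multicast codebook~\cite{KTW} and the secure
product codebook~\cite{LPV}. The proof in~\cite{KL} superposes the first on the
second. It then needs a conditional independence lemma, a two-stage typicality
decoder, and a separate secrecy analysis for each message, which draws on further
lemmas from the literature. We know of no other proof.

In this paper we remove the penalty by a choice of auxiliary variables. On each
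sub-channel we take two Slepian--Wolf bin indices, both designed for the single
receiver, and substitute them into the general bound. The chain rule and data
processing then give the capacity formula for all $K$ other receivers at once.
This substitution, Lemma~\ref{lem:key}, is the new step. The two lemmas that
precede it are known and make no use of parallel channels or degradedness. We
prove them in full, following the method of Renes and Renner~\cite{RR} and of
Yassaee, Aref and Gohari~\cite{YAG}. Our converse follows that of~\cite{KL}, with
a smaller auxiliary variable.

The main theorem is proved in Sections~\ref{sec:coding} and~\ref{sec:conv}.
Sections~\ref{sec:gauss} and~\ref{sec:fading} treat the Gaussian and fading
results of~\cite{KL}. There we use the single-crossing argument of Guo, Wu,
Shamai and Verd\'u~\cite{GWSV} to find one power split that serves all receivers.
Ekrem and Ulukus~\cite[Theorem~3]{EU} obtained a split of this kind for a related
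problem from Costa's entropy power inequality.

\section{Problem Statement and Main Results}

Logarithms are natural, and $x^+=\max\{x,0\}$.

\subsection{Independent Parallel Channels}

There are $M$ independent memoryless sub-channels with finite alphabets.
Sub-channel $i$ has input $X_i$. It delivers $Y_{k,i}$ to receiver
$k\in\{1,\dots,K\}$ of group~1 and $Z_i$ to the single receiver of group~2. We
write $Y_k=(Y_{k,i})_i$ and $Z=(Z_i)_i$. For every $k$ and $i$, the transition
law is assumed to factor as one of the Markov chains
\begin{equation}\label{eq:order}
X_i\to Y_{k,i}\to Z_i\qquad\text{or}\qquad X_i\to Z_i\to Y_{k,i}.
\end{equation}
We call receiver $k$ \emph{strong} on sub-channel $i$ if the first chain holds,
and \emph{weak} otherwise. The assumption in~\cite{KL}, that all $K+1$ outputs of
a sub-channel form one degraded chain, implies~\eqref{eq:order}.

The messages $W_1,W_2$ are independent and uniform on sets $\cW_j$ of size
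$e^{nR_j+o(n)}$. A stochastic encoder maps them to the inputs for $n$ channel
uses. The pair $(R_1,R_2)$ is \emph{achievable} if there are codes for which
every group~1 receiver decodes $W_1$ and the group~2 receiver decodes $W_2$ with
vanishing error probability, while
\[
I(W_1;Z^n)=o(n),\qquad I(W_2;Y_k^n)=o(n)\quad\text{for all }k.
\]
It is \emph{strongly achievable} if moreover $I(W_1;W_2,Z^n)\to0$ and
$I(W_2;W_1,Y_k^n)\to0$ for all $k$. The capacity region is the closure of the set
of achievable pairs.

\begin{thm}\label{thm:main}
The capacity region is the set of nonnegative pairs $(R_1,R_2)$ such that
\begin{align}
R_1&\le\min_k\sum_{i=1}^M I(X_i;Y_{k,i}|U_i,Z_i),\label{eq:R1}\\
R_2&\le\min_k\sum_{i=1}^M I(U_i;Z_i|Y_{k,i})\label{eq:R2}
\end{align}
for some laws $p(u_i,x_i)$, where $U_i\to X_i\to(Y_{1,i},\dots,Y_{K,i},Z_i)$. One
may take $|\mathcal U_i|\le|\mathcal X_i|+K$. Every pair in the region is a limit
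of strongly achievable pairs.
\end{thm}

This contains Theorem~1 of~\cite{KL}, which is stated for weak secrecy and with
$|\mathcal U_i|\le|\mathcal X_i|+2K-1$.

\subsection{Gaussian Channels}

Now let $Y_{k,i}$ and $Z_i$ equal the real input $X_i$ plus Gaussian noise of
variance $\sigma_{k,i}^2$ and $\delta_i^2$, respectively. Put
$a_{k,i}=\sigma_{k,i}^{-2}$ and $b_i=\delta_i^{-2}$. Each requirement on a code
involves only one receiver's output, so we may couple the noises to
satisfy~\eqref{eq:order}. For $0\le Q\le P$ define
\begin{align*}
\varphi_1(P,Q;a,b)&=\frac12\left[\log\frac{1+aQ}{1+bQ}\right]^+,\\
\varphi_2(P,Q;a,b)&=\frac12\left[\log\frac{1+bP}{1+bQ}-\log\frac{1+aP}{1+aQ}\right]^+.
\end{align*}

\begin{thm}\label{thm:gauss}
If the expected average power on sub-channel $i$ is limited to $P_i$, the
capacity region is the set of nonnegative pairs such that
\[
R_j\le\min_k\sum_{i=1}^M\varphi_j(P_i,Q_i;a_{k,i},b_i),\qquad j=1,2,
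\]
for some $Q_i\in[0,P_i]$. Under a total power limit $\bar P$, it is the union of
these regions over $\sum_iP_i\le\bar P$.
\end{thm}

\subsection{Fading Channels}

In each block of $T$ complex symbols, receiver $k$ observes the input multiplied
by $h_k$, and the group~2 receiver observes it multiplied by $g$, both in
$\mathcal{CN}(0,1)$ noise. The state $S=(h_1,\dots,h_K,g)$ is i.i.d.\ across
blocks and independent of the messages. All terminals learn it at the start of
the block, so it is part of every output. The long-term expected power is limited
to $\bar P>0$, and rates are per complex symbol.

\begin{thm}\label{thm:fading}
For every $T\ge1$, the capacity region is the closure of the set of nonnegative
pairs such that
\[
R_j\le\min_k\;2\,\E\,\varphi_j\big(P(S),Q(S);|h_k|^2,|g|^2\big),\qquad j=1,2,
\]
for some functions $0\le Q(\cdot)\le P(\cdot)$ with $\E P(S)\le\bar P$.
\end{thm}

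\section{Coding Theorem}\label{sec:coding}

Throughout this section the inputs and auxiliary variables are finite-valued. The
outputs may be discrete or continuous.

\subsection{Random Binning}

The following lemma combines the Slepian--Wolf theorem~\cite{SW} with privacy
amplification~\cite{BBCM}. The estimate in its proof is in the style
of~\cite{Hay}.

\begin{lemma}\label{lem:bin}
Let $(V^n,Y^n)$ be $n$ independent copies of a pair $(V,Y)$. Let $\psi$ be an
independent, uniformly random map from $\mathcal V^n$ to a set of size
$L=e^{nr+o(n)}$, and put $B=\psi(V^n)$.
\begin{enumerate}
\item[(a)] If $r>H(V|Y)$, then $H(V^n|B,Y^n,\psi)$ is exponentially small in $n$.
\item[(b)] If $r<H(V|Y)$, then $\log L-H(B|Y^n,\psi)$ is exponentially small in $n$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\pi=p(V^n|Y^n)$. Every other sequence shares the bin of $V^n$ with
probability $1/L$, so the mean of $p(B|Y^n,\psi)$ given $(V^n,Y^n)$ is at most
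$\pi+1/L$. Jensen's inequality gives $H(B|Y^n,\psi)\ge-\E\log(\pi+1/L)$. Since
$H(V^n|B,Y^n,\psi)=-\E\log\pi-H(B|Y^n,\psi)$, the quantities in (a) and (b) are
at most
\[
\E\log\big(1+(L\pi)^{-1}\big)\qquad\text{and}\qquad\E\log(1+L\pi),
\]
respectively. For $0<\rho\le1$ we have $\log(1+x)\le x^\rho/\rho$, which bounds
these by $\rho^{-1}L^{\mp\rho}\big(\E\,p(V|Y)^{\mp\rho}\big)^n$. The moments are
finite because $\E[1/p(V|Y)]\le|\mathcal V|$, and
$\log\E\,p(V|Y)^{\mp\rho}=\pm\rho H(V|Y)+o(\rho)$ as $\rho\to0$. Take $\rho$
small.
\end{IEEEproof}

\subsection{An Inner Bound for Arbitrary Channels}

Next is the bound of~\cite{LMSY,KLSD}, written in terms of entropies.

\begin{lemma}\label{lem:inner}
For any memoryless channel and any $(V_0,V_1,V_2)\to X\to(Y_1,\dots,Y_K,Z)$, put
\begin{align*}
\Delta_1&=\min_k\big[H(V_1|V_0,V_2,Z)-H(V_1|V_0,Y_k)\big],\\
\Delta_2&=\min_k\big[H(V_2|V_0,V_1,Y_k)-H(V_2|V_0,Z)\big].
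\end{align*}
Then $(R_1,R_2)$ is strongly achievable if, for each $j$, either $R_j=0$ or
$0<R_j<\Delta_j$.
\end{lemma}

\begin{IEEEproof}
Draw $n$ independent copies of all the variables. If $R_j=0$, let $W_j$ and $G_j$
be constants. Otherwise choose $r_j$ to satisfy the corresponding line of
\begin{align*}
r_1&>\max_kH(V_1|V_0,Y_k),& r_1+R_1&<H(V_1|V_0,V_2,Z),\\
r_2&>H(V_2|V_0,Z),& r_2+R_2&<\min_kH(V_2|V_0,V_1,Y_k),
\end{align*}
and let $(W_j,G_j)=\psi_j(V_j^n)$. Here $\psi_1,\psi_2$ are independent uniformly
random maps, and the two components of $\psi_j$ have $\lceil e^{nR_j}\rceil$ and
$\lceil e^{nr_j}\rceil$ possible values. Put
$\Omega=(\psi_1,\psi_2,V_0^n,G_1,G_2)$. We claim that the $2K+2$ quantities
\begin{align}
&H(W_1|\Omega,Y_k^n),&&H(W_2|\Omega,Z^n),\label{eq:rel}\\
&\log|\cW_1|-H(W_1|\Omega,W_2,Z^n),&&\log|\cW_2|-H(W_2|\Omega,W_1,Y_k^n)\label{eq:sec}
\end{align}
are exponentially small. For~\eqref{eq:rel}, apply Lemma~\ref{lem:bin}(a) to the
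index $G_j$. For~\eqref{eq:sec}, apply Lemma~\ref{lem:bin}(b) to $(W_1,G_1)$. It
shows that this pair has full entropy, up to an exponentially small deficit,
given $(V_0^n,V_2^n,Z^n,\psi_1,\psi_2)$. By the chain rule, so does $W_1$ when
$G_1$ is also given, and these data determine $(\Omega,W_2,Z^n)$. The argument
for $W_2$ is symmetric.

Each quantity in~\eqref{eq:rel}--\eqref{eq:sec} is the average over $\Omega$ of a
nonnegative function. Fix a value $\omega$ at which the sum of these functions is
at most its average, and condition on $\Omega=\omega$. The outputs still arise by
passing $X^n$ through the channel, so we have a code with encoder
$p(x^n|w_1,w_2,\omega)$, defined arbitrarily on message pairs of probability
zero. The error probabilities of maximum a posteriori decoding are bounded by the
entropies~\eqref{eq:rel}, because $1-p\le-\log p$.

It remains to make the messages exactly uniform. By~\eqref{eq:sec},
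$\log|\cW_1||\cW_2|-H(W_1,W_2)$ is exponentially small. By Pinsker's inequality,
so is the total variation distance $\eta$ of $(W_1,W_2)$ from the uniform law.
Run the same encoder and decoders on uniform messages, and couple the two systems
so that they agree outside an event of probability $\eta$. Error probabilities
change by at most $\eta$. Conditioning on the indicator of that event shows that
a conditional entropy of $W_j$ changes by at most
$H_{\rm b}(\eta)+\eta\log|\cW_j|\to0$, where $H_{\rm b}$ is the binary entropy.
Thus the quantities~\eqref{eq:sec} still vanish, and they are now the two strong
secrecy measures.
\end{IEEEproof}

\subsection{Choice of the Auxiliary Variables}

Consider one sub-channel, drop the index $i$, and fix $p(u,x)$. Bold letters
denote blocks of $\ell$ independent copies. Given $\eps>0$,
Lemma~\ref{lem:bin}(a) provides, for all large $\ell$, a deterministic function
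$F$ of $\bU$ and a deterministic function $A$ of $\bX$ such that
\begin{align}
H(F)&\le\ell[H(U|Z)+\eps],& H(\bU|F,\bZ)&\le\ell\eps,\label{eq:F}\\
H(A)&\le\ell[H(X|U,Z)+\eps],& H(\bX|A,\bU,\bZ)&\le\ell\eps.\label{eq:A}
\end{align}
Neither function depends on the group~1 receivers.

\begin{lemma}\label{lem:key}
For every group~1 receiver, with output $Y$ on this sub-channel,
\begin{align}
H(A|\bU,\bZ)-H(A|F,\bY)&\ge\ell[I(X;Y|U,Z)-4\eps],\label{eq:key1}\\
H(\bU|F,A,\bY)-H(\bU|F,\bZ)&\ge\ell[I(U;Z|Y)-4\eps].\label{eq:key2}
\end{align}
\end{lemma}

\begin{IEEEproof}
Since $A$ is a function of $\bX$, \eqref{eq:A} and the chain rule give
\begin{equation}\label{eq:hidden}
H(A|\bU,\bZ)\ge\ell[H(X|U,Z)-\eps]\ge H(A)-2\ell\eps .
\end{equation}

Suppose the receiver is strong. Then $I(U;Z|Y)=0$, so~\eqref{eq:key2} follows
from~\eqref{eq:F}. Data processing gives
$H(\bU|F,\bY)\le H(\bU|F,\bZ)\le\ell\eps$, and therefore
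\[
H(A|F,\bY)\le H(\bU|F,\bY)+H(\bX|\bU,\bY)\le\ell[H(X|U,Y)+\eps].
\]
Subtracting this from~\eqref{eq:hidden} proves~\eqref{eq:key1}, because
$H(X|U,Z)-H(X|U,Y)=I(X;Y|U,Z)$.

Suppose the receiver is weak. Then $I(X;Y|U,Z)=0$, so~\eqref{eq:key1} follows
from~\eqref{eq:hidden}. Data processing gives
$H(A|\bU,\bY)\ge H(A|\bU,\bZ)\ge H(A)-2\ell\eps$, and therefore
\begin{align*}
H(\bU|F,A,\bY)&\ge H(\bU|\bY)+H(A|\bU,\bY)-H(A)-H(F)\\
&\ge\ell[H(U|Y)-H(U|Z)-3\eps].
\end{align*}
With~\eqref{eq:F} this proves~\eqref{eq:key2}, because $H(U|Y)-H(U|Z)=I(U;Z|Y)$.
\end{IEEEproof}

\subsection{Achievability of the Region}\label{sec:ach}

Make this construction independently on all sub-channels, with a common $\ell$.
Regard $\ell$ uses of the parallel channel as one letter, and apply
Lemma~\ref{lem:inner} with
\[
V_0=(F_1,\dots,F_M),\qquad V_1=(A_1,\dots,A_M),\qquad V_2=(\bU_1,\dots,\bU_M).
\]
By independence, the brackets defining $\Delta_1$ and $\Delta_2$ are the sums
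over $i$ of the left sides of~\eqref{eq:key1} and~\eqref{eq:key2}. Hence
$\Delta_1/\ell$ and $\Delta_2/\ell$ are at least the right sides
of~\eqref{eq:R1} and~\eqref{eq:R2}, less $4M\eps$. Block lengths that are not
multiples of $\ell$ are handled by padding with a fixed input. Letting $\eps\to0$
proves the direct part of Theorem~\ref{thm:main}.

\begin{remark}
The two indices remove the penalty described in the introduction. The group~2
receiver knows almost nothing about $A$, so no receiver can be much worse
informed about it. Given $F$, the group~2 receiver knows almost all of $\bU$, so
no receiver can be much better informed about that.
\end{remark}

\begin{remark}\label{rem:cost}
The proof also accommodates finitely many input costs. Let $c\ge0$ be a function
on the finite input alphabet with $\E c(X)<\Gamma'<\Gamma$. In
Lemma~\ref{lem:inner}, the probability that the empirical cost of $X^n$ exceeds
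$\Gamma'$ is exponentially small. Add it to the sum before choosing $\omega$. It
then vanishes for the final code as well. Since $c$ is bounded, the expected cost
per letter is at most $\Gamma$ for large $n$.
\end{remark}

\section{Converse}\label{sec:conv}

List the $nM$ pairs of a sub-channel and a time in any order, and call them
\emph{slots}. Fix $k$, and let $X_t,Y_t,Z_t$ be the input, the output of receiver
$k$ and the group~2 output in slot $t$. Bold letters now collect all slots. The
subscripts $<t$ and $-t$ select the earlier slots and the other slots. Define
\[
U_t=(W_2,\bZ_{-t}),
\]
which does not depend on $k$. Given $X_t$, the outputs in slot $t$ are
independent of the messages and of the outputs in other slots. In particular,
$U_t\to X_t\to(Y_t,Z_t)$.

Secrecy and Fano's inequality give
$I(W_1;W_2,\bZ)\le I(W_1;\bZ)+H(W_2|\bZ)=o(n)$ and $H(W_1|\bY)=o(n)$. Hence
\begin{align}
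nR_1-o(n)&\le I(W_1;\bY|W_2,\bZ)=\sum_tI(W_1;Y_t|\bY_{<t},U_t,Z_t)\notag\\
&\le\sum_tI(W_1,\bY_{<t};Y_t|U_t,Z_t)\le\sum_tI(X_t;Y_t|U_t,Z_t).\label{eq:c1}
\end{align}

For the second message, let $D_t=Z_t$ where receiver $k$ is strong and $D_t=Y_t$
where it is weak. Then $\mathbf D$ can be generated, by independent noise in each
slot, from $\bY$ and also from $\bZ$. The first fact gives
$I(W_2;\mathbf D)\le I(W_2;\bY)=o(n)$. The second gives
$I(\mathbf D_{-t};Z_t|U_t,D_t)=0$. Hence
\begin{align}
nR_2-o(n)&\le I(W_2;\bZ|\mathbf D)=\sum_tI(W_2;Z_t|\bZ_{<t},\mathbf D)\notag\\
&\le\sum_tI(U_t,\mathbf D_{-t};Z_t|D_t)=\sum_tI(U_t;Z_t|D_t)
=\sum_tI(U_t;Z_t|Y_t).\label{eq:c2}
\end{align}
In the last step, both terms are zero in any slot where receiver $k$ is strong.

Let $\tau$ be an independent uniform time, and put $U_i=(\tau,U_{(i,\tau)})$ and
$X_i=X_{(i,\tau)}$. Dividing~\eqref{eq:c1} and~\eqref{eq:c2} by $n$, and using
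$I(U_i;Z_i|Y_{k,i},\tau)\le I(U_i;Z_i|Y_{k,i})$, we obtain~\eqref{eq:R1}
and~\eqref{eq:R2} up to $o(1)$. So far the argument holds for continuous
alphabets too.

To bound the alphabet of $U_i$, drop the index $i$ and put
$d_k=H(Y_k|U)-H(Z|U)$. For a strong receiver, the two terms in~\eqref{eq:R1}
and~\eqref{eq:R2} are $d_k-H(Y_k|X)+H(Z|X)$ and $0$. For a weak receiver, they
are $0$ and $d_k+H(Z)-H(Y_k)$. Thus only $p(x)$ and $d_1,\dots,d_K$ matter. They
form a vector in $\mathbb R^{|\mathcal X|-1+K}$ that is an average over $u$ of a
function of $p(x|u)$. By Carath\'eodory's theorem, $|\mathcal X|+K$ values of $u$
suffice. The region~\eqref{eq:R1}--\eqref{eq:R2} is therefore compact, and
letting $n\to\infty$ completes the proof of Theorem~\ref{thm:main}.

\section{Gaussian Channels}\label{sec:gauss}

Write $Y_\gamma=\sqrt\gamma\,X+N_\gamma$, with standard normal noises independent
of $(U,X)$ and coupled so that a smaller $\gamma$ gives a degraded output. We use
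the identity of Guo, Shamai and Verd\'u~\cite{GSV}, applied conditionally on $U$:
if $\E X^2<\infty$, then
\begin{equation}\label{eq:immse}
I(X;Y_a|U)=\frac12\int_0^a\mu(\gamma)\,d\gamma,\qquad
\mu(\gamma)=\E\big(X-\E[X|U,Y_\gamma]\big)^2 .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\E X^2\le P$ and $b\ge0$. There is $Q\in[0,P]$ such that, for all $a\ge0$,
\[
I(X;Y_a|U,Y_b)\le\varphi_1(P,Q;a,b),\qquad I(U;Y_b|Y_a)\le\varphi_2(P,Q;a,b).
\]
\end{lemma}

\begin{IEEEproof}
Observing $Y_{\gamma+\theta}$ is statistically equivalent to observing $Y_\gamma$
and a copy of $Y_\theta$ with independent noise. Using this copy to estimate the
residual $X-\E[X|U,Y_\gamma]$ linearly gives
$\mu(\gamma+\theta)\le\mu(\gamma)/(1+\theta\mu(\gamma))$. So
$1/\mu(\gamma)-\gamma$ is nondecreasing, with the convention $1/0=\infty$. Define
$Q$ by $1/Q=1/\mu(b)-b$. Then $0\le Q\le\mu(0)\le P$, and
\[
\mu(\gamma)\le\frac{Q}{1+\gamma Q}\quad(\gamma\ge b),\qquad
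\mu(\gamma)\ge\frac{Q}{1+\gamma Q}\quad(\gamma\le b).
\]
Let $\mu_0$ be the function $\mu$ for constant $U$. Linear estimation also gives
$\mu_0(\gamma)\le P/(1+\gamma P)$.

If $a\ge b$, the second mutual information in the lemma is zero, and
by~\eqref{eq:immse} the first is $\frac12\int_b^a\mu\le\varphi_1$. If $a\le b$,
the first is zero and the second is
\[
I(U;Y_b)-I(U;Y_a)=\frac12\int_a^b(\mu_0-\mu)
\le\frac12\int_a^b\Big(\frac P{1+\gamma P}-\frac Q{1+\gamma Q}\Big)d\gamma
=\varphi_2 .
\]
This proves both bounds.
\end{IEEEproof}

For the converse of Theorem~\ref{thm:gauss}, apply Lemma~\ref{lem:gauss} to each
pair $(U_i,X_i)$ from Section~\ref{sec:conv}. The resulting $Q_i$ does not depend
on $k$. Under a total power limit, take $P_i=\E X_i^2$. In both cases the stated
region is compact, so we may let $n\to\infty$.

For achievability, let $\Xi,\Xi'$ be independent, each equal to $(m+1)^{-1/2}$
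times a sum of $m$ independent random signs. On each sub-channel take
\begin{equation}\label{eq:input}
U=\Xi,\qquad X=\sqrt{P-Q}\;\Xi+\sqrt Q\;\Xi' ,
\end{equation}
with $(P,Q)=(P_i,Q_i)$. These variables are finite-valued, and $\E X^2<P$ unless
$X=0$. So Section~\ref{sec:coding} and Remark~\ref{rem:cost} show that the
rates~\eqref{eq:R1}--\eqref{eq:R2} lie in the capacity region. As $m\to\infty$,
\[
I(X;Y_\gamma)\to\tfrac12\log(1+\gamma P),\qquad
I(X;Y_\gamma|U)\to\tfrac12\log(1+\gamma Q).
\]
Indeed, these limits are upper bounds by the Gaussian capacity formula. The
matching lower bounds follow from the central limit theorem and the lower
semicontinuity of mutual information under weak convergence. Taking differences,
the terms of~\eqref{eq:R1} and~\eqref{eq:R2} converge to $\varphi_1$ and
$\varphi_2$. This proves Theorem~\ref{thm:gauss}.

\section{Fading Channels}\label{sec:fading}

After phase correction and scaling by $\sqrt2$, a block consists of $2T$ real
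Gaussian slots with $a_k=|h_k|^2$ and $b=|g|^2$. The average power per slot
equals the original power per complex symbol, and the rate per complex symbol is
twice the rate per slot.

For the converse of Theorem~\ref{thm:fading}, condition on the whole state
sequence $\bS$. The slots are then independent and satisfy~\eqref{eq:order},
so~\eqref{eq:c1} and~\eqref{eq:c2} hold with this conditioning. Let $t$ be a
uniformly random slot and $S$ the state of its block. Put $U=(t,\bS,U_t)$ and
$X=X_t$. The rates per slot are at most $I(X;Y_k|U,Z,S)+o(1)$ and
$I(U;Z|Y_k,S)+o(1)$. Now apply Lemma~\ref{lem:gauss} given $S=s$, with
$P(s)=\E[X^2|S=s]$. Its explicit formula for $Q$ defines a measurable function
$Q(s)$, and averaging over $S$ gives the stated bounds.

For achievability, treat a block as one letter and let $J(S)=\{k:|h_k|>|g|\}$.
Introduce one sub-channel for each subset $J\subseteq\{1,\dots,K\}$. Its input
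consists of $2T$ independent pairs $(\Xi,\Xi')$ as in~\eqref{eq:input}, and its
auxiliary variable consists of their first components. In state $S$, the
transmitter takes the pairs belonging to $J(S)$ and combines them as
in~\eqref{eq:input}, with powers $P(S)$ and $Q(S)$. This is Shannon's device for
causal state information~\cite{Sha}. The output of sub-channel $J$ at any
receiver is $S$ together with the received block if $J=J(S)$, and $S$ alone
otherwise.

On sub-channel $J$, the first chain in~\eqref{eq:order} holds for $k\in J$ and
the second for $k\notin J$, so Lemma~\ref{lem:key} applies. The sub-channels are
independent given the states, and every entropy in~\eqref{eq:key1}
and~\eqref{eq:key2} is conditioned on the states. These entropies therefore still
add, and Section~\ref{sec:ach} applies unchanged. The inputs are independent of
the states, so the power limit is met by Remark~\ref{rem:cost}, with the
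state-averaged power of a letter as its cost.

For each $k$, the sums in~\eqref{eq:R1} and~\eqref{eq:R2} now equal $2T$ times
the average over $S$ of the corresponding terms for the input~\eqref{eq:input}.
Those terms are nonnegative and converge in every state to $\varphi_1$ and
$\varphi_2$ as $m\to\infty$. Fatou's lemma completes the proof of
Theorem~\ref{thm:fading}.

\section{Conclusions}

The capacity region of Khisti and Liu is attained by the general inner bound for
confidential broadcasting, applied to blocks, with Slepian--Wolf bin indices
among the auxiliary variables. Degradedness enters the coding theorem only
through the two cases of Lemma~\ref{lem:key}, and the receivers of group~1 never
need to be compared with one another. Both bin indices are matched to the one
receiver of group~2, so the argument does not settle the case in which both
groups have several members.

\end{document}
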